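# Nonlinear excitations in a parabolic waveguide: stable ground states at every power and absence of breathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, without approximations, the thin parabolic waveguide in a linear medium introduced by Gaididei, Christiansen, Kevrekidis, Büttner and Bishop. We first establish rigidity properties of the linear problem and then apply them to the nonlinear one. For repulsive interaction there is exactly one ground state, up to phase, for every power and curvature, and it is orbitally stable. Its energy and profile at large power are found explicitly. Both contain a factor due to tunnelling between the arms of the parabola, which corrects the earlier Thomas-Fermi law. Our main result is that the waveguide supports no breathers: every finite-energy solution that is periodic in time up to a phase is stationary. This holds for all amplitudes and curvatures, and for every continuous nonlinear response of polynomial growth that is constant on no interval.

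## I. Introduction

Bending a waveguide is one of the simplest ways of trapping a wave. For linear waves the effect persists when the guide is an attractive curve from which the field can leak into the plane [1]. In optics and in Bose-Einstein condensates, however, the trapped field interacts with itself. One then wants to know how much power a bend can hold, and which motions of the trapped field can last.

Gaididei et al. [2] posed these questions for a parabolic channel with a Kerr response. They solved the linear problem and treated the nonlinear one through a small-curvature expansion and a Thomas-Fermi approximation. Their simulations indicated that repulsive excitations stay localized and that a displaced excitation relaxes slowly, and they left stability for further study. Their weakly nonlinear reduction cannot explain the relaxation. It is a Gross-Pitaevskii equation in a harmonic trap, where a displaced ground state oscillates periodically forever [3].

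Rigorous work on nonlinearities carried by curves is recent. Chen and Huang [4] solved the Cauchy problem for a line and for a circle. Unique stable repulsive ground states are known for a point trap with a bulk nonlinearity [5], and the Thomas-Fermi limit has been justified for smooth traps [6].

Persistent oscillations have been excluded in other models along two lines. The first is perturbative and assumes a nonvanishing Fermi golden rule coefficient [7]. The second, due to Komech and Komech [8], allows any amplitude. It uses the absence of radiation to confine the time spectrum to a bounded interval, and the Titchmarsh convolution theorem to reduce it to a point. The closest result to ours is that of Comech [9], who proved that solutions of nonlinear Schrödinger equations with certain algebraic nonlinearities are stationary if their time spectrum is *assumed* compact. For a Schrödinger equation the absence of radiation gives only a half-line, and the Titchmarsh argument does not apply [10].

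In this paper we overcome that difficulty for the model of Ref. [2]. We keep the first step of Ref. [8] and replace the second by a comparison of the harmonics along the channel. No assumption of smallness, genericity or bounded spectrum is needed. We also replace the approximate description of the ground states by an exact one.

Section II introduces the model. Section III treats the linear problem with a source on the channel. Section IV deals with stationary states (Results 1 and 2) and non-stationary motion (Result 3), and Section V gives the conclusions. The Appendix contains the Cauchy problem and a fact about Hermite polynomials.

## II. System and equations of motion

The channel is the parabola $\Gamma$ given by $y=x^2/2R$, and the field obeys

$$
i\partial_t\psi+\nabla^2\psi+\nu\,\delta\!\left(y-\frac{x^2}{2R}\right)F(|\psi|^2)\,\psi=0,\qquad \nu,R>0. \tag{1}
$$

We write $\phi(x)=\psi(x,x^2/2R)$ for the channel wave function and $\delta_\Gamma=\delta(y-x^2/2R)$. For the Kerr response $F=1-A|\psi|^2$ of Ref. [2], the Hamiltonian and the power are

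$$
H=\|\nabla\psi\|^2-\nu\int\Big(|\phi|^2-\frac A2|\phi|^4\Big)dx,\qquad N=\|\psi\|^2, \tag{2}
$$

where $\|\cdot\|$ is the norm of $L^2(\mathbb R^2)$. A *solution* is a continuous function of $t$ with values in $H^1(\mathbb R^2)$ that satisfies Eq. (1) in the sense of distributions. It is *stationary* if it has the form $e^{i\omega t}\psi_0$. Positive constants are denoted by $c$ and $C$.

Three elementary facts will be used throughout. First, the map $\psi\mapsto\phi$ is compact from $H^1$ to $L^p(dx)$ for $2\le p<\infty$. Indeed, by the trace theorem it is bounded into $L^p$ with respect to arclength $s$ and compact on bounded arcs, while $dx/ds\to0$ at infinity. (The coupling per unit length thus decays along the arms, unlike in Ref. [1].)

Second, $|\phi(x)|^2\le\int|\psi||\partial_y\psi|\,dy$. For $A\ge0$ this gives

$$
H\ge\tfrac12\|\nabla\psi\|^2-\tfrac12\nu^2N. \tag{3}
$$

Third, the distance between two points of the channel is

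$$
d(x,x')=|x-x'|\sqrt{1+\frac{(x+x')^2}{4R^2}}\ \ge\ \max\Big(|x-x'|,\frac{|x^2-x'^2|}{2R}\Big). \tag{4}
$$

These lower bounds, with the substitution $x'=xs$ when $|x|\ge1$, give

$$
\int d(x,x')^{-\alpha}\,dx'\le C_\alpha(1+|x|)^{1-2\alpha},\qquad \tfrac12<\alpha<1. \tag{5}
$$

For the Kerr response with $A>0$, every initial condition in $H^1$ generates a unique global solution, which conserves $H$ and $N$ (see the Appendix).

## III. Linear case

Each time harmonic of a solution of Eq. (1) satisfies an equation of the form

$$
(-\nabla^2+\omega)\psi=\sigma(x)\,\delta_\Gamma,\qquad \psi\in H^1(\mathbb R^2),\quad\sigma\in L^2(\mathbb R). \tag{6}
$$

We derive four properties of this equation, without assuming any relation between $\sigma$ and $\phi$. Note that $\sigma=0$ implies $\psi=0$, by Fourier transformation.

### A. Radiating frequencies

Let $\omega<0$. By the theorem of Ref. [11], a square-integrable solution of $\nabla^2\psi+k^2\psi=0$, $k>0$, in a sector of angle greater than $\pi$ is zero. No boundary condition is required. The region below $\Gamma$ contains the sector $y<|x|-R/2$, of angle $3\pi/2$. By analyticity $\psi$ vanishes everywhere below $\Gamma$, and so $\phi=0$.

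Above $\Gamma$, the function $\psi$ then solves the Dirichlet problem and belongs to $H^2$ by elliptic regularity. Following Rellich, we multiply the equation by $\partial_y\bar\psi$, integrate over this region and take the real part. This gives $\int_\Gamma|\partial_n\psi|^2n_y\,ds=0$. The outward normal has $n_y<0$, so $\partial_n\psi=0$ and $\sigma=0$. Thus:

**(P1)** *If $\omega<0$, then $\psi=0$.*

### B. Continuation along the channel

For $\omega=\lambda^2$, $\lambda>0$, the Green's function of the plane gives

$$
\phi(x)=\frac1{2\pi}\int K_0\big(\lambda d(x,x')\big)\,\sigma(x')\,dx'. \tag{7}
$$

Suppose that $\phi=\sigma=0$ on an open interval $I$, and fix $x_0\in I$. Let $\Sigma$ be the strip $|\mathrm{Im}\,x|<R$ cut along $\mathbb R\setminus I$. For $x\in\Sigma$ and real $x'\notin I$, define, with principal branches,

$$
\log d=\log\big[\mathrm{sgn}(x_0-x')(x-x')\big]+\tfrac12\log\big[1+(x+x')^2/4R^2\big].
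$$

For bounded $x$ we have $d\sim x'^2/2R$ as $|x'|\to\infty$, so the kernel has Gaussian decay. The integral (7) is therefore analytic in the connected set $\Sigma$. It vanishes on $I$, and hence throughout $\Sigma$.

Now $K_0(z)+I_0(z)\log z$ is an entire function of $z^2$. When $x$ crosses a cut, $\log d$ jumps by $\pm2\pi i$ if $x'$ lies between $x_0$ and $x$, and is continuous otherwise. The singularity is logarithmic, so the boundary values can be taken under the integral. Their difference gives

$$
\int_{x_0}^xI_0\big(\lambda d(x,x')\big)\,\sigma(x')\,dx'=0\qquad\text{for all real }x. \tag{8}
$$

This kernel is smooth and equals 1 at $x'=x$. Differentiation gives $\sigma(x)=-\int_{x_0}^x\partial_xI_0(\lambda d)\,\sigma\,dx'$, and Gronwall's inequality gives $\sigma=0$. We obtain a curved version of the anti-locality of $\sqrt{\lambda^2-\partial_x^2}$ [12]:

**(P2)** *If $\omega>0$ and $\phi=\sigma=0$ on an interval, then $\psi=0$.*

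### C. Decay along the channel

Let a bounded function $W\ge0$ satisfy

$$
W(x)\le C\int K_0\big(\lambda d(x,x')\big)W(x')\,dx'. \tag{9}
$$

We use the standard truncated weight $w_L=\exp[\mu\min(x^2/2R,L)]$ with $0<\mu<\lambda$. By Eq. (4), $w_L(x)\le e^{\mu d}w_L(x')$. Since $e^{\mu d}K_0(\lambda d)\le Cd^{-3/4}$, Eq. (5) gives

$$
w_L(x)W(x)\le C(1+|x|)^{-1/2}\sup(w_LW).
$$

The supremum may therefore be taken over a bounded interval independent of $L$. Letting $L\to\infty$, we find:

**(P3)** *Equation (9) implies $W=O(e^{-\mu x^2/2R})$ for every $\mu<\lambda$.*

The key step is to show that a harmonic cannot decay faster than its frequency dictates. Let $\omega=\lambda^2$ with $\lambda\ge0$, and suppose that

$$
|\phi(x)|+|\sigma(x)|\le Ce^{-\mu x^2/2R}\qquad\text{for some }\mu>\lambda. \tag{10}
$$

We use the parabolic coordinates of Ref. [2], $x=uv/R$ and $y=R/2+(u^2-v^2)/2R$, but let $(u,v)$ range over the whole plane. This is a conformal double cover, branched at the focus. The function $\Psi(u,v)=\psi(x,y)$ satisfies

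$$
\Big[-\partial_u^2-\partial_v^2+\frac{\lambda^2}{R^2}(u^2+v^2)\Big]\Psi=\sigma(u)\delta(v-R)+\sigma(-u)\delta(v+R). \tag{11}
$$

The quadratic form of this operator on $\Psi$ equals $2(\|\nabla\psi\|^2+\lambda^2\|\psi\|^2)$ and is finite. The branch point has zero capacity and contributes no source.

*The case $\lambda>0$.* Put $(a,b)=\sqrt{\lambda/R}\,(u,v)$, $\rho=\sqrt{\lambda R}$ and $s(a)=\sqrt{R/\lambda}\,\sigma(u)$. The operator becomes the sum of the oscillators $-\partial_a^2+a^2$ and $-\partial_b^2+b^2$. The heat kernel of each at time $\tau$ is $q^{1/2}M_q$, where $q=e^{-2\tau}$. In terms of the normalized Hermite functions $h_n$, Mehler's formula reads

$$
M_q(a,a')=\sum_{n\ge0}q^nh_n(a)h_n(a')=\frac{e^{(a'^2-a^2)/2}}{\sqrt{\pi(1-q^2)}}\exp\Big[-\frac{(a'-qa)^2}{1-q^2}\Big]. \tag{12}
$$

We invert the operator by integrating the product of the two heat kernels over $\tau$. Since $M_q(a,-a')=M_{-q}(a,a')$, the two sources combine into

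$$
\Psi(a,\rho)=\frac12\int_{-1}^1dq\;m(q)\int M_q(a,a')s(a')\,da',\qquad m(q)=M_q(\rho,\rho). \tag{13}
$$

By Eq. (12), $m$ is integrable on $(-1,1)$ and has Taylor coefficients $h_n(\rho)^2$.

Next we apply a variant of the Bargmann transform,

$$
(\mathcal Gf)(z)=\pi^{-1/2}\int e^{-(z-a)^2+a^2/2}f(a)\,da .
$$

A Gaussian integration shows that $(\mathcal GM_qf)(z)=(\mathcal Gf)(qz)$. For $P=\mathcal G\Psi(\cdot,\rho)$ and $Z=\mathcal Gs$, Eq. (13) becomes

$$
P(z)=\frac12\int_{-1}^1m(q)Z(qz)\,dq. \tag{14}
$$

By Eq. (10), both $e^{a^2/2}\Psi(a,\rho)$ and $e^{a^2/2}s(a)$ are $O(e^{-ca^2})$. Hence $P$ and $Z$ also have Gaussian decay on the real axis.

Let $z\to+\infty$ in Eq. (14). The range $|q|>1/2$ contributes $O(e^{-cz^2})$. On $|q|\le1/2$ we use Taylor's formula for $m$ and substitute $\xi=qz$. For every $k$ we get

$$
P(z)=\frac12\sum_{n=0}^k\frac{h_n(\rho)^2}{z^{n+1}}\int\xi^nZ(\xi)\,d\xi+O(z^{-k-2}).
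$$

All the coefficients must vanish. As shown in the Appendix, $h_n(\rho)=0$ for only finitely many $n$, so all but finitely many moments of $Z$ are zero. The Fourier transform of $Z$ is entire, and is therefore a polynomial. It tends to zero at infinity, so $Z=0$. Convolution with a Gaussian is injective, and hence $\sigma=0$.

*The case $\lambda=0$.* We take the Fourier transform of Eq. (11) in $u$. No homogeneous solution appears, because $\partial_u\Psi\in L^2(\mathbb R^2)$. For the even ($+$) and odd ($-$) parts of $\phi$ and $\sigma$ we obtain

$$
2|k|\,\hat\phi_\pm(k)=\big(1\pm e^{-2R|k|}\big)\hat\sigma_\pm(k).
$$

By Eq. (10) the transforms are entire. We continue the identities for $k>0$ and for $k<0$ analytically and add them. This gives $(1\pm\cosh2Rk)\hat\sigma_\pm=0$, and again $\sigma=0$. Thus:

**(P4)** *If $\omega=\lambda^2\ge0$ and Eq. (10) holds, then $\psi=0$.*

## IV. Nonlinear case

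### A. Stationary states

In this subsection and the next, $F=1-A|\psi|^2$ with $A>0$. For $N>0$ let

$$
E(N)=\inf\{H[\psi]:\|\psi\|^2\le N\}. \tag{15}
$$

The infimum is attained, by Eq. (3) and the compactness of the trace.

As in Thomas-Fermi-von Weizsäcker theory [13], $H[\sqrt n\,]$ is convex in the density $n$, and $H[|\psi|]\le H[\psi]$. Hence $E$ is convex and nonincreasing. It is also unbounded below. To see this, take $\psi=A^{-1/2}\chi(\vec r/L)$, where $0\le\chi\le1$ is a cutoff equal to 1 on the unit disc. The gradient term is independent of $L$, while the channel term tends to $-\infty$ as $L\to\infty$. A convex nonincreasing function that is unbounded below is strictly decreasing. Every minimizer therefore has power exactly $N$.

If $\psi$ is a minimizer, so is $\Phi=\min(|\psi|,A^{-1/2})$, since this replacement increases neither $H$ nor the power. It satisfies

$$
(-\nabla^2+\omega)\Phi=V\Phi\,\delta_\Gamma,\qquad V=\nu(1-A\Phi^2)\big|_\Gamma\in[0,\nu]. \tag{16}
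$$

The inequality $H[s\Phi]\ge H[\Phi]$ for $0<s<1$ gives $\omega\ge0$. If $\omega=0$, then $\Phi$ is a nonnegative superharmonic function on the plane and hence constant, which is impossible. So $\omega=\lambda^2$ with $\lambda>0$. The positivity of $K_0$ gives $\Phi>0$, and (P3) applies to the trace of $\Phi$, which is bounded by $A^{-1/2}$.

To study stability, put $S_\lambda[\psi]=H[\psi]+\lambda^2\|\psi\|^2$ and $\|\psi\|_\lambda^2=\|\nabla\psi\|^2+\lambda^2\|\psi\|^2$. Completing the square and using Eq. (16), we find

$$
S_\lambda[\psi]-S_\lambda[\Phi]=Q[\psi]+\frac{\nu A}2\int_\Gamma\big(|\psi|^2-\Phi^2\big)^2dx,\qquad Q[\psi]=\|\psi\|_\lambda^2-\int V|\phi|^2dx. \tag{17}
$$

In the scalar product of $\|\cdot\|_\lambda$, $Q$ is the form of $1-\mathcal K$, where $\mathcal K\psi=(-\nabla^2+\lambda^2)^{-1}(V\phi\,\delta_\Gamma)$ is compact and self-adjoint.

The Perron-Frobenius argument applies to $\mathcal K$. If $\chi$ is a real eigenfunction for the largest eigenvalue, so is $|\chi|$. Each of $|\chi|\pm\chi$ is then either zero or strictly positive, so $\chi$ has a strict sign. Two positive eigenfunctions cannot be orthogonal, since $\int_\Gamma V\chi\chi'dx>0$. As $\mathcal K\Phi=\Phi$, the largest eigenvalue is 1 and is simple.

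Writing $\psi=\zeta\Phi+\eta$ with $\eta$ orthogonal to $\Phi$, we thus have $Q[\psi]\ge c\|\eta\|_\lambda^2$. Moreover, $\big||\zeta|\sqrt N-\|\psi\|\big|\le\|\eta\|$. The distance $D[\psi]=\min_\theta\|\psi-e^{i\theta}\Phi\|_{H^1}$ therefore obeys

$$
D[\psi]^2\le C\Big(S_\lambda[\psi]-S_\lambda[\Phi]+\big(\|\psi\|-\sqrt N\big)^2\Big). \tag{18}
$$

The right side vanishes on every minimizer of (15), and it is conserved by Eq. (1). When $D[\psi]\le1$ it is at most $CD[\psi]^2$, by Eq. (17) and $Q[\psi]=Q[\psi-e^{i\theta}\Phi]$.

Finally, for $s>1$ we use $s^{-1/2}\Phi(x/s,y)$ as a trial function for the channel with radius $s^2R$. The term with $\partial_x$ is multiplied by $s^{-2}$ and the quartic term by $s^{-1}$. The power and the other terms are unchanged, so the energy is lowered. We have proved:

**Result 1.** *For all $\nu,R,A,N>0$, the Hamiltonian has exactly one minimizer $\Phi_N>0$ of power $N$, up to phase. It generates the stationary solution $e^{i\lambda^2t}\Phi_N$, with $\lambda=\lambda(N)>0$, and minimizes $S_\lambda$ on all of $H^1$. Every solution with $D[\psi(0)]\le1$ satisfies $\sup_tD[\psi(t)]\le C\,D[\psi(0)]$. The binding energy $-E(N)$ decreases strictly as the curvature $1/R$ increases.*

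### B. Large power

For any $\lambda>0$, put $\psi(x,y)=U(X,Y)$ with $X=\lambda x$ and $Y=\lambda^2y$. This scaling preserves the parabola. Denoting the trace of $U$ by $U_\Gamma(X)$, we have

$$
\lambda S_\lambda[\psi]=\iint\big(|U_X|^2+|U|^2+\lambda^2|U_Y|^2\big)dX\,dY-\nu\int\Big(|U_\Gamma|^2-\frac A2|U_\Gamma|^4\Big)dX. \tag{19}
$$

A horizontal line with $Y>0$ meets the channel at $X=\pm\xi$, where $\xi=\sqrt{2RY}$. In $H^1(\mathbb R)$ the evaluations at these two points are represented by $\frac12e^{-|X\mp\xi|}$. Their Gram matrix has largest eigenvalue $(1+e^{-2\xi})/2$. Hence

$$
\int\big(|U_X|^2+|U|^2\big)dX\ge\frac{2\big(|U_\Gamma(\xi)|^2+|U_\Gamma(-\xi)|^2\big)}{1+e^{-2\xi}}, \tag{20}
$$

with equality for multiples of $e^{-|X-\xi|}+e^{-|X+\xi|}$.

We integrate Eq. (20) using $dY=\xi\,d\xi/R$, and introduce

$$
B(X)=1-\frac{2|X|}{\nu R\,(1+e^{-2|X|})},\qquad j(\gamma)=\int_0^\infty\Big(1-\frac{s}{1+e^{-\gamma s}}\Big)_+^2ds, \tag{21}
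$$

where the subscript $+$ denotes the positive part. Dropping the term with $U_Y$, we obtain

$$
\lambda S_\lambda[\psi]\ge\nu\int\Big(\frac A2|U_\Gamma|^4-B|U_\Gamma|^2\Big)dX\ge\frac\nu{2A}\int\big(A|U_\Gamma|^2-B_+\big)^2dX-c_0, \tag{22}
$$

where $c_0=(\nu/2A)\int B_+^2\,dX=\nu^2R\,j(\nu R)/2A$.

This bound becomes exact as $\lambda\to0$. For a smooth function $f$ with compact support in $(0,\infty)$, take $U=0$ for $Y\le0$ and

$$
U=f(\xi)\,\frac{e^{-|X-\xi|}+e^{-|X+\xi|}}{1+e^{-2\xi}}\qquad\text{for }Y>0.
$$

Then $U\in H^1$, $U_\Gamma=f(|X|)$, and Eq. (20) is an equality. We first let $\lambda\to0$. We then let $f\to(B_+/A)^{1/2}$ in $L^4$, keeping the supports bounded. Together with Eq. (22), this gives

$$
\lim_{\lambda\to0}\lambda\inf S_\lambda=-c_0. \tag{23}
$$

By Eq. (22), $E(N)\ge-\lambda^2N-c_0/\lambda$ for every $\lambda>0$. The best choice is $\lambda_*=(c_0/2N)^{1/3}$, which gives $E(N)\ge-3\lambda_*^2N$.

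Now take $\lambda=\lambda(N)$ and $r=\lambda/\lambda_*$. By Result 1, $E(N)+\lambda^2N=\inf S_\lambda\le0$. Thus $r^2\le3$, and $\lambda\to0$ as $N\to\infty$. Equation (23) then yields

$$
3\ge\frac{-E(N)}{\lambda_*^2N}=r^2+\frac{2+o(1)}r .
$$

The function $r^2+2/r$ has its unique minimum, equal to 3, at $r=1$. Hence $r\to1$, and the last integral in Eq. (22), evaluated on $\Phi_N$, tends to zero. We conclude:

**Result 2.** *For all $\nu,R,A,N>0$,*

$$
E(N)\ge-3\Big(\frac{j(\nu R)}4\Big)^{2/3}\Big(\frac{\nu^2R}A\Big)^{2/3}N^{1/3}. \tag{24}
$$

*As $N\to\infty$ with $\nu,R,A$ fixed, the ratio of the two sides tends to 1, and $\lambda(N)^3\sim\nu^2R\,j(\nu R)/4AN$. The channel density $A\Phi_N^2$, as a function of $X=\lambda(N)x$, converges in $L^2(\mathbb R)$ to $B_+(X)$.*

The function $j$ decreases strictly from $2/3$ to $1/3$. The coefficient $3(j/4)^{2/3}$ therefore decreases from $(3/4)^{1/3}\approx0.91$ to $(3/16)^{1/3}\approx0.57$ as $\nu R$ goes from 0 to $\infty$. Reference [2] has the correct exponent $1/3$, but the constant coefficient $\frac56\,2^{-1/3}\approx0.66$, which is correct for only one value of $\nu R$.

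The profile of Ref. [2] also lacks the factor $1+e^{-2|X|}$. This factor survives because the separation of the occupied arms and the transverse decay length are both of order $1/\lambda$.

### C. Non-stationary dynamics

We now allow any continuous real function $F$ on $[0,\infty)$ that grows at most polynomially and is constant on no interval. This includes Kerr responses of either sign, as well as cubic-quintic and saturable ones.

Let $\psi\ne0$ be a solution that is almost periodic, that is, a uniform limit of trigonometric polynomials in $t$ with coefficients in $H^1$. Its harmonics are

$$
\psi_\omega=\lim_{L\to\infty}\frac1{2L}\int_{-L}^Le^{-i\omega t}\psi(t)\,dt,
$$

and its frequencies are those $\omega$ for which $\psi_\omega\neq0$.

We use the following standard facts [14]. An almost periodic function has precompact range, is determined by its harmonics, and remains almost periodic under continuous maps. The scalar almost periodic functions with nonnegative frequencies form a uniformly closed algebra $\mathcal A$. If both $g$ and $\bar g$ belong to $\mathcal A$, then $g$ is constant.

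The source $\sigma=\nu F(|\phi|^2)\phi$ is almost periodic in $L^2(\mathbb R)$, and each pair $(\psi_\omega,\sigma_\omega)$ satisfies Eq. (6). By (P1), all the frequencies of $\psi$ and $\sigma$ are nonnegative.

This permits a representation with a positive kernel. Convolution in time with $p_\tau(t)=\tau/[\pi(t^2+\tau^2)]$ multiplies $e^{i\omega t}$ by $e^{-|\omega|\tau}$. If $f$ has nonnegative frequencies and $\beta>0$, the function

$$
\mathcal R_\beta f=\int_0^\infty e^{-\beta\tau}e^{\tau\nabla^2}(p_\tau*f)\,d\tau \tag{25}
$$

therefore has harmonics $(-\nabla^2+\beta+\omega)^{-1}f_\omega$. In particular, $\psi=\mathcal R_1(\psi+\sigma\delta_\Gamma)$.

The Cauchy-Schwarz inequality gives

$$
\sup|e^{\tau\nabla^2}\psi|\le C\tau^{-1/2}\|\psi\|,\qquad\sup|e^{\tau\nabla^2}(\sigma\delta_\Gamma)|\le C\tau^{-3/4}\|\sigma\|_{L^2}.
$$

Both bounds are integrable at $\tau=0$. Thus $\psi$, and with it $\phi$ and $\sigma$, is almost periodic with values in the bounded continuous functions.

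Suppose now that there is a lowest frequency $\omega_0$, and that all others are at least $\omega_1>\omega_0$. Denote the lowest harmonics by $\psi_0,\phi_0,\sigma_0$, and put

$$
W(x)=\sup_t\big|\phi(x,t)-\phi_0(x)e^{i\omega_0t}\big|. \tag{26}
$$

This function is bounded and continuous, because the supremum is taken over a precompact family of bounded continuous functions.

*The lowest harmonic dominates somewhere.* Assume, on the contrary, that $|\phi_0|\le W$ for all $x$. Then $|\phi|\le2W$. Since $\phi$ is bounded, $|\sigma|\le CW$ and hence $|\sigma_0|\le CW$. Comparing harmonics, we have

$$
e^{-i\omega_1t}\big(\psi-\psi_0e^{i\omega_0t}\big)=\mathcal R_{\omega_1}\Big[e^{-i\omega_1t}\big(\sigma-\sigma_0e^{i\omega_0t}\big)\delta_\Gamma\Big].
$$

The kernels in Eq. (25) are positive and $\int p_\tau\,dt=1$. Taking the supremum over $t$ on the channel, we get

$$
W(x)\le C\int K_0\big(\sqrt{\omega_1}\,d(x,x')\big)W(x')\,dx'.
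$$

Choose $\mu$ with $\sqrt{\omega_0}<\mu<\sqrt{\omega_1}$. By (P3), $W$, $\phi_0$ and $\sigma_0$ are all $O(e^{-\mu x^2/2R})$. By (P4), $\psi_0=0$, which contradicts the choice of $\omega_0$. Hence $W<|\phi_0|$ at some point, and by continuity on an interval $I$.

*Where it dominates, it is the only harmonic.* Fix $x\in I$ and let $g(t)=e^{-i\omega_0t}\phi(x,t)\in\mathcal A$. Since $\sup_t|g/\phi_0-1|<1$, the geometric series shows that $1/g\in\mathcal A$. Therefore

$$
\nu F(|g|^2)=\frac{e^{-i\omega_0t}\sigma(x,t)}{g(t)}\in\mathcal A. \tag{27}
$$

This function is real, so it is constant. The range of $|g|^2$ is then a connected set on which $F$ is constant, and so is a single point. It follows that $\bar g=|g|^2/g\in\mathcal A$, and $g$ is constant.

Thus $\phi_\omega=\sigma_\omega=0$ on $I$ for every $\omega\ge\omega_1$. By (P2), all these harmonics vanish in the whole plane, and $\psi=\psi_0e^{i\omega_0t}$.

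A solution with $\psi(t+T)=e^{i\theta}\psi(t)$ is almost periodic, with frequencies among the numbers $(\theta+2\pi k)/T$, $k\in\mathbb Z$. They are nonnegative, so a lowest one exists and is isolated. We arrive at the main result:

**Result 3.** *Let $\nu,R>0$, and let $F$ be real, continuous, of polynomial growth, and constant on no interval. Every solution of Eq. (1) that satisfies $\psi(t+T)=e^{i\theta}\psi(t)$ for all $t$, with some $T>0$ and real $\theta$, is stationary. More generally, an almost periodic solution is stationary unless its frequencies accumulate at their infimum.*

The nonlinearity is essential. For $F\equiv1$, a sum of two of the bound states found in Ref. [2] is periodic up to a phase and is not stationary.

Result 3 also restricts the long-time behavior in the repulsive Kerr model. Suppose only that $\psi(t+T)-e^{i\theta}\psi(t)\to0$ in $L^2_{\rm loc}$ as $t\to\infty$, and let $t_n\to\infty$. By the compactness and uniqueness arguments in the Appendix, a subsequence of $\psi(t_n+t)$ converges in $L^2_{\rm loc}$, for every $t$, to a solution. This limit is periodic up to a phase, so it is stationary (possibly zero). A displaced excitation therefore cannot settle into a periodic oscillation.

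## V. Summary

For the parabolic waveguide we have proved the following.

- Repulsive excitations have a unique, orbitally stable ground state at every power and curvature. Its binding energy decreases strictly with the curvature.
- The energy and density at large power are given by Eqs. (24) and (21). Tunnelling between the arms contributes at leading order.
- There are no breathers, whatever the amplitude, period and curvature, for a wide class of nonlinear responses. In particular, the periodic dipole oscillation of the Gross-Pitaevskii reduction has no exactly periodic counterpart in the full model.

The last statement removes one obstruction to the relaxation observed in Ref. [2]. We have not proved that every solution relaxes, nor excluded quasi-periodic motions whose frequencies accumulate at the bottom of their spectrum. These questions, and the channel of finite width, are left open.

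## Appendix

### 1. The Cauchy problem

Let $F=1-A|\psi|^2$ with $A>0$. We follow the usual sequence of compactness, uniqueness and time reversal, as in Ref. [4]. The uniqueness estimate is specific to the parabola.

*Existence.* Take Galerkin approximations in increasing finite-dimensional spaces that contain $\psi(0)$ and have dense union in $H^1$. They conserve $H$ and $N$, so they are bounded in $H^1$ by Eq. (3). Their pairings with each fixed basis function are uniformly Lipschitz in $t$. A subsequence therefore converges weakly in $H^1$ for every $t$, and the traces converge in every $L^p$, $2\le p<\infty$. The limit is bounded and weakly continuous in $H^1$. It satisfies Eq. (1), together with $H(t)\le H(0)$ and $N(t)\le N(0)$.

*Uniqueness.* Consider two bounded, weakly continuous solutions on $[0,T]$ with the same initial value. Let $\tilde\phi$ and $\tilde\sigma$ be the differences of their traces and sources. For $t>T$ put $\tilde\sigma=0$ and let the difference of the solutions evolve freely. The transforms $\int_0^\infty e^{-i\omega t}(\cdot)\,dt$, with $\mathrm{Im}\,\omega=-\beta\le-1$, satisfy Eq. (7) with $\lambda=\sqrt\omega$ and $\mathrm{Re}\,\lambda\ge\beta/(2|\lambda|)$.

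From $|K_0(z)|\le C|z|^{-1/2}e^{-\mathrm{Re}\,z}$ for $\mathrm{Re}\,z>0$, and from $e^{-s}\le s^{-1/4}$, we get

$$
|K_0(\lambda d)|\le C\beta^{-1/4}|\omega|^{-1/8}d^{-3/4}.
$$

As a Fourier multiplier in time, this kernel maps $H^{-1/16}$ to $H^{1/16}$. By Sobolev embedding it maps $L^p$ to $L^q$ for $p\in\{2,16/9\}$ and $q\in\{2,16/7\}$, with norm at most $C\beta^{-1/4}d^{-3/4}$. By Eq. (5), $d^{-3/4}$ is uniformly in $L^r$ in either variable for $1\le r\le8/7$. Young's inequality for integral kernels then gives

$$
\|e^{-\beta t}\tilde\phi\|_{L^q_{x,t}}\le C\beta^{-1/4}\|e^{-\beta t}\tilde\sigma\|_{L^p_{x,t}}.
$$

We apply this with $p=2$ to the linear part of $\tilde\sigma$ and with $p=16/9$ to the cubic part. The cubic part is bounded by $C(|\phi_1|^2+|\phi_2|^2)|\tilde\phi|$, and the factor in parentheses lies in $L^8(\mathbb R\times[0,T])$. By Hölder's inequality, the sum $J$ of the $L^2$ and $L^{16/7}$ norms of $e^{-\beta t}\tilde\phi$ on $\mathbb R\times[0,T]$ obeys $J\le C\beta^{-1/4}J$. Taking $\beta$ large gives $J=0$, and the solutions coincide.

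*Conservation.* Uniqueness and time reversal turn the inequalities for $H$ and $N$ into equalities. The channel terms of $H$ are continuous in $t$ by compactness of the trace. Hence $\|\psi(t)\|_{H^1}$ is continuous, and so is $\psi(t)$ in $H^1$.

### 2. Common zeros of Hermite polynomials

We show that a given $\rho>0$ is a zero of only finitely many $h_n$. Stronger facts follow from Schur's work on the irreducibility of Hermite polynomials, but a short argument suffices here.

If $h_n(\rho)=0$, then $n\ge2$, and $\xi=\sqrt2\,\rho$ satisfies

$$
\sum_{0\le k\le n/2}(-1)^kc_{nk}\,\xi^{n-2k}=0,\qquad c_{nk}=\frac{n(n-1)\cdots(n-2k+1)}{2^kk!}=\binom n{2k}(2k-1)!!.
$$

Thus $\xi$ is an algebraic integer, and its field norm is a nonzero integer $\mathcal N$.

Let $p$ be an odd prime dividing $n(n-1)$. Then $p$ divides $c_{nk}$ for every $k\ge1$, by the first expression if $k<p$ and by the second if $k\ge p$. Hence $\xi^n/p$ is an algebraic integer. Taking norms shows that $p$ divides $\mathcal N$.

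All prime factors of $n$ and $n-1$ therefore divide $2\mathcal N$. By Størmer's theorem [15], only finitely many pairs of consecutive positive integers have all their prime factors in a given finite set. This proves the claim.
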